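\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\begin{document}

\title{The complexity of the Cayley isomorphism property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one cannot decide in quasipolynomial time whether a Cayley graph is a CI-graph, unless every problem in NP can be solved in subexponential time. Under the corresponding assumption on coNP, the CI-property cannot even be certified in quasipolynomial time. We also show, unconditionally, that a graph can have more than quasipolynomially many inequivalent Cayley representations over one group.
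\end{abstract}

\section{Introduction}\label{intro}

To a subset $S$ of a finite group $G$ one attaches the Cayley graph $\Gamma=Cay(G,S)$. Its vertices are the elements of $G$, and $(x,y)$ is an arc when $x^{-1}y\in S$. Our Cayley graphs will be undirected and without loops. The group $Aut(G)$ permutes the sets $S'\subseteq G$ with $Cay(G,S')\cong\Gamma$, and we write $\nu(\Gamma)$ for the number of its orbits on them. Thus $\nu(\Gamma)$ counts the inequivalent Cayley representations of $\Gamma$ over $G$. One calls $\Gamma$ a CI-graph if $\nu(\Gamma)=1$, and $G$ a CI-group if this holds for all of its undirected Cayley graphs.

Much of the literature deals with CI-groups and their directed analogues. Somlai \cite{So8p} treated the groups of order $8p$, and Kov\'acs and Somlai \cite{KS} treated the dihedral groups of square-free order. Such groups are rare; see P\'alfy \cite{Pa} for the present list of candidates in the directed case. For all other groups the Cayley isomorphism problem asks which of their Cayley graphs are CI-graphs, and how the remaining isomorphisms can be described \cite{Li}.

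There are good answers in several cases. For cyclic groups, Muzychuk \cite{Mu04} described all isomorphisms by generalized multipliers, and Evdokimov and Ponomarenko \cite{EP} found all Cayley representations of a graph in polynomial time. Polynomial algorithms were also given by Nedela and Ponomarenko \cite{NP} for abelian groups of order $4p$, and by Ryabov \cite{Ry} for $\mathbb{Z}_p\times\mathbb{Z}_{p^k}$ with $p=2,3$.

For an arbitrary group of order $n$, both sides of the definition of a CI-graph can be tested in quasipolynomial time, that is, in time $\exp((\log n)^{O(1)})$. Babai's algorithm \cite{Ba16} decides whether two Cayley graphs are isomorphic, and $G$ has at most $n^{\log_2n}$ automorphisms. In particular, the failure of the CI-property always has a certificate which can be checked in quasipolynomial time. We show that the CI-property itself behaves differently. Put
\[ \Theta(n)=\frac{(\log\log n)^2}{\log\log\log n}. \]
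For each $\varepsilon>0$, the function $\exp\exp(\varepsilon\Theta(n))$ grows faster than every quasipolynomial.

\begin{Thm}\label{hard}
Consider the problem of deciding whether a connected undirected graph $Cay(G,S)$ is a CI-graph, where the group $G$ of order $n$ is given by its multiplication table.
\begin{enumerate}
\item If it can be solved in quasipolynomial time, then every problem in NP can be solved in time $\exp(M^{o(1)})$ on inputs of length $M$.
\item If CI-graphs have certificates which can be checked in quasipolynomial time, then every problem in coNP has certificates which can be checked in time $\exp(M^{o(1)})$.
\item Under the Exponential Time Hypothesis \cite{IP}, there is an $\varepsilon>0$ such that it cannot be solved in time $\exp\exp(\varepsilon\Theta(n))$.
\end{enumerate}
\end{Thm}

So, under standard assumptions, the CI-property is strictly harder than graph isomorphism, and there is no efficiently verifiable characterization of CI-graphs. The next result needs no assumption. It shows that no family of quasipolynomially many maps can do for all groups what generalized multipliers do for cyclic groups.

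\begin{Thm}\label{many}
There is an $\varepsilon>0$ such that for infinitely many $n$ some connected undirected Cayley graph $\Gamma$ on $n$ vertices satisfies $\nu(\Gamma)\ge\exp\exp(\varepsilon\Theta(n))$.
\end{Thm}

Both theorems come from one construction.

\begin{Thm}\label{main}
There are a constant $C$ and an algorithm with the following property. Given a graph $\Phi$ with $L\ge3$ vertices and maximum degree at most $6$, the algorithm runs for at most
\[ \exp\exp\left(C\sqrt{\log L\log\log L}\right) \]
steps and writes down the multiplication table of a group and a connected undirected Cayley graph $\Gamma$ of this group, such that
\begin{enumerate}
\item if $\Phi$ is $4$-colourable, then $\nu(\Gamma)\ge4^L$;
\item if $\Phi$ is not $4$-colourable, then $\Gamma$ is a CI-graph.
\end{enumerate}
\end{Thm}

The construction uses several earlier ideas. Isomorphisms which shift each block by a function with prescribed differences appear in the non-CI-graphs of Muzychuk \cite{Mu03} and Somlai \cite{So11}. The vectors in Lemma \ref{vectors} come from the method of Frankl and Wilson \cite{FW}, in the form with two primes due to Alon \cite{Al} and Grolmusz \cite{Gr}. We divide the work between the two primes in the spirit of the private information retrieval scheme of Dvir and Gopi \cite{DG}. The main difficulty is to make the resulting large supply of isomorphisms produce no new representation at all when $\Phi$ is not $4$-colourable. Our groups are not solvable, and the reduction is subexponential rather than polynomial, so we do not obtain coNP-hardness.

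Section \ref{tech} reduces the computation of $\nu(\Gamma)$ to counting transitive actions on a relational structure. The structure and the group are defined in Section \ref{basic}. Sections \ref{yes} and \ref{no} prove parts (a) and (b) of Theorem \ref{main}. In Section \ref{cons} we deduce Theorems \ref{hard} and \ref{many}, and we describe an obstacle to improving the latter.

\section{Technical details}\label{tech}

Maps act on the left. We use Babai's criterion in its counting form.

\begin{lem}[Babai \cite{Ba77}]\label{babai}
If $\Gamma$ is a Cayley graph of $G$, then $\nu(\Gamma)$ is the number of conjugacy classes of regular subgroups of $Aut(\Gamma)$ isomorphic to $G$.
\end{lem}

Indeed, once a vertex is fixed, every regular action of $G$ on $\Gamma$ determines a connection set. Two actions determine the same set exactly when they are conjugate under the stabilizer of that vertex.

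\begin{de}
\begin{enumerate}
\item A \emph{structure} $X$ on a finite set $\Omega$ is a list of binary relations on $\Omega$. Its automorphisms are the permutations preserving each of them.
\item We call $X$ \emph{admissible} if in each relation all in- and out-degrees are positive and smaller than $|\Omega|/2$, and no permutation of $\Omega$ maps every relation onto its inverse.
\item An \emph{action} of $G$ on $X$ is a homomorphism $\rho:G\to Aut(X)$, not necessarily faithful. Two actions are \emph{equivalent} if one is obtained from the other by composing with an automorphism of $G$ and conjugating in $Aut(X)$.
\end{enumerate}
\end{de}

\begin{lem}\label{graph}
Let $X$ be an admissible structure on $\Omega$ with $d$ relations. Let a group $G$ of order $\mu|\Omega|$, where $\mu\ge2$, be given together with a transitive action on $X$. Let $\ell>\max\{|G|,6d+9\}$ be a prime. Then one can construct, in time polynomial in $\ell$, a connected undirected Cayley graph $\Gamma$ of $G\times\mathbb{Z}_\ell$ such that $\nu(\Gamma)$ is the number of equivalence classes of transitive actions of $G$ on $X$.
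\end{lem}

\begin{proof}
Put $\Omega'=\Omega\times\{1,\dots,\mu\}$. Let $R_0$ be equality on $\Omega'$, let $R_1$ be the preimage of equality on $\Omega$, and let $R_2,\dots,R_{d+1}$ be the preimages of the relations of $X$. The group preserving all of these is $A'=Sym(\mu)\wr Aut(X)$.

The vertex set of $\Gamma$ is $\Omega'\times\mathbb{Z}_\ell$. Each layer $\Omega'\times\{i\}$ is a clique, and we join $(\xi,i)$ to $(\eta,i+2k+1)$ whenever $(\xi,\eta)\in R_k$. This graph is connected.

A sum of three odd integers of absolute value at most $2d+3$ is nonzero modulo $\ell$, so a clique meets at most two layers. By the bound on the degrees, a clique meeting two layers has fewer than $|\Omega'|$ vertices. Hence automorphisms of $\Gamma$ permute the layers. Two layers are joined by exactly $|\Omega'|$ edges if and only if they are consecutive, because $|R_k|\ge\mu|\Omega'|$ for $k\ge1$. Using the matchings between consecutive layers, we see that every automorphism has the form $(\xi,i)\mapsto(\psi(\xi),\pm i+i_0)$. With the minus sign $\psi$ would map each $R_k$ onto its inverse, which admissibility excludes. Therefore $Aut(\Gamma)=A'\times\mathbb{Z}_\ell$. Since $\ell$ does not divide $|A'|$, its regular subgroups are the groups $R\times\mathbb{Z}_\ell$ with $R\le A'$ regular.

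A regular action $G\to A'$ induces a transitive action on $X$. Every transitive action $\rho$ arises in this way: an orbit map $G\to\Omega$ of $\rho$ is $\mu$-to-one, so we may identify $G$ with $\Omega'$ over $\Omega$ and use left multiplication. If two regular actions $\sigma,\sigma'$ induce the same $\rho$, fix $\xi\in\Omega'$. The permutation $\sigma(g)\xi\mapsto\sigma'(g)\xi$ lies in the base group of $A'$ and conjugates $\sigma$ to $\sigma'$. As $A'$ maps onto $Aut(X)$, the result follows from Lemma \ref{babai}.
\end{proof}

We write $\F_4=\{0,1,\omega,\omega^2\}$ and $\bar\xi=\xi^2$, so $\xi\bar\xi=1$ for $\xi\ne0$. Vectors over $\F_4$ are functions on an index set, and they are multiplied and conjugated pointwise. We shall use an elementary fact of affine geometry: in dimension at least $2$, a bijection which takes every line to a parallel line has the form $w\mapsto\lambda w+w_0$.

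\section{Basic ideas}\label{basic}

Fix a graph $\Phi$ as in Theorem \ref{main}. We call a quantity \emph{small} if it is at most $\exp(O(\sqrt{\log L\log\log L}))$. Note that $\log L$ is small, and that a product of boundedly many small quantities is small.

We add to $\Phi$ one isolated edge and $L$ isolated vertices, and we keep the name $\Phi$. The enlarged graph has at least $12\cdot4^L$ proper $4$-colourings if the original graph has one, and none otherwise. Let $T$ and $J$ be its vertex and edge sets, and let $o$ be an isolated vertex. The greedy algorithm splits $T$ into independent sets $T_1,\dots,T_8$, possibly empty, with $T_8=\{o\}$.

\subsection{Vectors and involutions}

The first lemma is known \cite{FW,Al,Gr}, and we include its short proof.

\begin{lem}\label{vectors}
For a small $k$ there are explicit vectors $\mathbf{a}_t\in\F_2^k$ and $\mathbf{b}_t\in\F_3^k$, $t\in T$, such that $\mathbf{a}_t\cdot\mathbf{a}_t=1$ and $\mathbf{b}_t\cdot\mathbf{b}_t=1$, while for $s\ne t$ we have $\mathbf{a}_s\cdot\mathbf{a}_t=0$ or $\mathbf{b}_s\cdot\mathbf{b}_t=0$.
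\end{lem}

\begin{proof}
Let $p\ge2$ be the least power of $2$ with $(p^2-1)^{p^2-1}\ge|T|$. Let $q$ be the least power of $3$ exceeding $p$, and put $d=pq-1$. Since $\binom{d^2}{d}\ge d^d\ge|T|$, we can choose distinct $d$-element subsets $I_t$ of a set of size $d^2$. Let $\mathbf{a}_t$ and $\mathbf{b}_t$ be the characteristic vectors of the families of $(p-1)$-subsets and of $(q-1)$-subsets of $I_t$, padded with zeros to length $k=d^{2q}$.

If $i=|I_s\cap I_t|$, the two inner products are $\binom{i}{p-1}$ modulo $2$ and $\binom{i}{q-1}$ modulo $3$. By Lucas' theorem the first is $1$ if $i\equiv-1\pmod p$ and $0$ otherwise, and the same holds for the second with $q$. Both are nonzero exactly when $i=d$, that is, when $s=t$. Finally $p^2\log p=O(\log L)$, so $\log k=O(p\log p)=O(\sqrt{\log L\log\log L})$.
\end{proof}

Let $m$ be the least odd integer greater than $k$. Then $SL_m(3)$ is a nonabelian simple group.

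\begin{lem}\label{invol}
There are involutions $h_t\in SL_m(3)$ and functions $P_t:SL_m(3)\to\F_2$, $t\in T$, such that for all $x$
\[ P_t(xh_t)=P_t(x)+1,\qquad P_s(xh_t)=P_s(x)\ \text{ if } s\ne t \text{ and } \mathbf{a}_s\cdot\mathbf{a}_t=1. \]
\end{lem}

\begin{proof}
Place $\mathbf{b}_t$ in the first $k$ coordinates of $\F_3^m$. Let $h_t$ be the reflection $y\mapsto y-2(y\cdot\mathbf{b}_t)\mathbf{b}_t$ followed by the change of sign of the last coordinate. Define $P_t(x)$ to be $0$ or $1$ according as the first nonzero coordinate of $x\mathbf{b}_t$ is $1$ or $-1$. We have $h_t\mathbf{b}_t=-\mathbf{b}_t$. If $s\ne t$ and $\mathbf{a}_s\cdot\mathbf{a}_t=1$, then $\mathbf{b}_s\cdot\mathbf{b}_t=0$, so $h_t\mathbf{b}_s=\mathbf{b}_s$.
\end{proof}

Let $H_0=Alt(5)$, let $H_1,\dots,H_8$ be copies of $SL_m(3)$, and put
\[ H=H_0\times H_1\times\dots\times H_8 . \]
Fix two distinct commuting involutions $\tau,\tau'\in H_0$. Working on each left coset of $\langle\tau,\tau'\rangle$, choose a function $P_0:H_0\to\F_2$ with
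\[ P_0(x\tau)=P_0(x)+1,\qquad P_0(x\tau')=P_0(x). \]
We regard $P_0$ as a function on $H$. For $t\in T_i$ we regard $h_t$ as an element of $H_i$, and $P_t$ as a function on $H$ which depends on the coordinate in $H_i$. For such a vertex $t$, and for an edge $j=st$, we define
\[ H^t=\langle h_t\rangle\times\prod_{0\le i'\le8,\ i'\ne i}H_{i'},\qquad g_j=\tau h_sh_t . \]
The ends of an edge lie in different classes $T_i$, so $g_j\in H^s\cap H^t$.

For $r\in T$ define $u_r\in\F_2^T$ by $u_r(t)=\mathbf{a}_r\cdot\mathbf{a}_t$ if $r$ and $t$ lie in the same class, and $u_r(t)=0$ otherwise. For $v\in\F_4^T$ define $\partial v\in\F_4^J$ by $\partial v(st)=v(s)+v(t)$. Lemma \ref{invol} gives the following three facts.
\begin{align}
&\text{If } r\ne t,\ u_r(t)=1 \text{ and } g\in H^t, \text{ then } P_r(xg)=P_r(x).\label{f1}\\
&\text{If } r\notin j \text{ and } \partial u_r(j)=1, \text{ then } P_r(xg_j)=P_r(x).\label{f2}\\
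&\text{If } r\in j, \text{ then } \partial u_r(j)=1 \text{ and } P_r(xg_j)=P_r(x)+1.\label{f3}
\end{align}
For \eqref{f2}, apply \eqref{f1} to the end $t$ of $j$ with $u_r(t)=1$.

\subsection{The structure}

Label the edges of $\Phi$ by distinct binary strings of length $O(\log L)$. Let $K\le\F_2^J$ consist of the polynomials of degree at most $12$ in the bits of the label. Then $\dim K$ is small, and $K$ contains the all-one vector $\one$. Given an edge $j$ and at most $12$ other edges, some $\kappa\in K$ equals $1$ at $j$ and $0$ at the others. To find it, choose for each of the other edges a bit or a complemented bit which is $0$ there and $1$ at $j$, and multiply. Put
\begin{align*}
V&=\operatorname{span}_{\F_4}\{u_r\mid r\in T\}\le\F_4^T,\\
Z&=\operatorname{span}_{\F_4}\bigl(\{\one\}\cup\{\partial u_r\,\partial u_s\,\kappa\mid r,s\in T,\ \kappa\in K\}\bigr)\le\F_4^J,
\end{align*}
and $E=V\oplus Z$. We have $\dim V\le8k$ and $\dim Z\le1+(8k)^2\dim K$, so $\dim E$ is small. We write the elements of $E$ as $w=(v,z)$. Put $Z^+=\F_4u_o\oplus Z$, and note that $\partial u_o=0$.

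Let $\mathcal{N}$ be the family consisting of the following subspaces of $E$:
\begin{itemize}
\item $E$ itself, and $\F_4v\oplus Z$ for every $v\in V$, including $v=0$;
\item all one-dimensional subspaces of $Z^+$, among them $N_0=\F_4(0,\one)$;
\item $N_t=\{(v,z)\mid v(t)=0\}$ for $t\in T$;
\item $N_j=\{(v,z)\mid\partial v(j)=z(j)=0\}$ for $j\in J$.
\end{itemize}
We identify $E/N_t$ with $\F_4$ by means of $v(t)$, and $E/N_j$ with $\F_4^2$ by means of $(\partial v(j),z(j))$. Observe that $N_0\cap N_j=0$.

\begin{de}
A \emph{link} is one of the pairs
\begin{gather*}
(1,N)\ \ (N\in\mathcal{N}),\qquad (g,E)\ \ (g\in H),\qquad (g,N_t)\ \ (t\in T,\ g\in H^t),\\
(\tau',N_0),\qquad (g_j,N_j)\ \ (j\in J).
\end{gather*}
The structure $X$ on $\Omega=H\times E$ has, for every link $(g,N)$, the relation
\[ \bigl\{\bigl((x,w),(xg,w')\bigr)\bigm| x\in H,\ w,w'\in E,\ w-w'\in N\bigr\}. \]
The set $\{x\}\times E$ is the \emph{fibre} over $x$.
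\end{de}

Let $B$ be the group of those permutations of $E$ which permute the cosets of each $N\in\mathcal{N}$. For $b,b'\in B$ we write $b\equiv_Nb'$ if they induce the same permutation of $E/N$.

\begin{lem}\label{aut}
\begin{enumerate}
\item\label{auta} Every $b\in B$ has the form $(v,z)\mapsto(\lambda v+v_0,\lambda z+F(v))$, where $\lambda\in\F_4^*$, $v_0\in V$ and $F:V\to Z$ is a function. We call $\lambda$ the ratio of $b$. The elements of ratio $1$ form a normal $2$-subgroup of index $3$.
\item\label{autb} The automorphisms of $X$ are the maps $(x,w)\mapsto(yx,b_xw)$, where $y\in H$, $b_x\in B$, and $b_{xg}\equiv_Nb_x$ for all $x\in H$ and all links $(g,N)$.
\item The structure $X$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $V$ and $Z^+$ have dimension at least $2$. The permutation induced by $b$ on $V=E/Z$ takes lines to parallel lines, so it is $v\mapsto\lambda v+v_0$. For the same reason $b$ has the form $w\mapsto\lambda'w+w_0$ on each coset of $Z^+$. Comparing the two formulas in the direction $u_o$ gives $\lambda'=\lambda$, and the stated form follows. The ratio is a homomorphism onto $\F_4^*$, since $B$ contains the scalars. Elements of ratio $1$ satisfy $b^4=1$.

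(b) The links $(g,E)$ force an automorphism to permute the fibres by a map $\psi$ with $\psi(xg)=\psi(x)g$, that is, by a left multiplication. The links $(1,N)$ say that $b_x\in B$. Such a map preserves the relation of a link $(g,N)$ exactly when $b_{xg}\equiv_Nb_x$ for all $x$.

(c) All degrees in the relation of $(g,N)$ are equal to $|N|$, and $|N|\le|E|<|\Omega|/2$. A permutation reversing all relations would permute the fibres by a map with $\psi(xg)=\psi(x)g^{-1}$. This is impossible because $H$ is not abelian.
\end{proof}

\subsection{The group}

The spaces $V$ and $Z$ are closed under conjugation. We define a $2$-group $W$ on the set $E$ by
\[ (v,z)(v',z')=\bigl(v+v',\ z+z'+\partial v\,\overline{\partial v'}\bigr). \]
This is a group law because the last term is biadditive and takes its values in $Z$.

Each $N\in\mathcal{N}$ is a normal subgroup of $W$, and its cosets in $W$ coincide with its additive cosets. For $N\supseteq Z$ this is clear. For $N\subseteq Z^+$ it holds because multiplication by an element of $Z^+$, on either side, is addition. Finally $N_j$ is the kernel of the homomorphism $(v,z)\mapsto(\partial v(j),z(j))$ onto $\F_4^2$ with the product
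\begin{equation}\label{quat}
(\xi,\zeta)(\xi',\zeta')=(\xi+\xi',\ \zeta+\zeta'+\xi\overline{\xi'}).
\end{equation}

Let $\tilde H=SL_2(5)\times H_1\times\dots\times H_8$. This is a perfect double cover of $H$. Let $G_2$ be the central product of $\tilde H$ and $W$ in which the central involution of $\tilde H$ is identified with $(0,\one)\in W$. We call this common element $\iota$. Fix lifts $\tilde\tau,\tilde\tau'\in SL_2(5)$ of $\tau,\tau'$, and put $\tilde g_j=\tilde\tau h_sh_t$ for $j=st$. As $\iota$ is the only involution of $SL_2(5)$,
\begin{equation}\label{squares}
\tilde\tau^2=(\tilde\tau')^2=\tilde g_j^{\,2}=\iota .
\end{equation}
Let $G_1\le B$ be the group of all maps $w\mapsto\lambda w+w_0$ of $E$ with $\lambda\ne0$, and let $\omega\in G_1$ also denote multiplication by $\omega$. Our group is
\[ G=G_1\times G_2 . \]
We write $\gamma\mapsto[\gamma]$ for the natural homomorphism $G\to H$. Its kernel is $G_1\times W$. The group $G$ has a \emph{standard} transitive action $\rho_0$ on $X$, namely
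\[ \rho_0(\gamma_1\gamma_2)(x,w)=([\gamma_2]x,\gamma_1w)\qquad(\gamma_1\in G_1,\ \gamma_2\in G_2). \]

We have $|G|=3|E|\,|\Omega|$. Let $\Gamma$ be the graph given by Lemma \ref{graph} for the least permitted prime $\ell$. The logarithms of $|H|$, $|E|$, the number of links and $\ell$ are small, and all objects were defined explicitly. Hence $\Gamma$ can be constructed within the time bound of Theorem \ref{main}. It remains to count the transitive actions of $G$ on $X$.

The plan is as follows. In a transitive action, one of $G_1$ and $W$ acts transitively on the fibres and the other acts trivially. If $G_1$ is transitive, the element $\omega$ makes the action rigid. If $W$ is transitive, then $\tilde g_j$ must have a nontrivial square. The group \eqref{quat} is the direct product of the quaternion group and $\mathbb{Z}_2$, and $(\xi,\zeta)$ has a nontrivial square exactly when $\xi\ne0$. The relevant $\xi$ will be the difference of the colours at the ends of $j$.

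\section{Main result when $\Phi$ is $4$-colourable}\label{yes}

\begin{prop}\label{pr1}
Every proper colouring $D:T\to\F_4$ gives a transitive action $\rho_D$ of $G$ on $X$. If $\rho_D$ and $\rho_{D'}$ are equivalent, then $D'=\lambda D$ for some $\lambda\in\F_4^*$.
\end{prop}

Fix $D$. To each link we attach a function $\theta:H\to\F_2$, which is $P_0$ for the links $(g_j,N_j)$ and $0$ for all other links. Define $f_1:H\to V$ by
\[ f_1(x)=\sum_{r\in T}P_r(x)D(r)u_r . \]

\begin{lem}\label{gauge}
There is a function $f_2:H\to Z$ such that $f=(f_1,f_2):H\to W$ has the following property. For every link $(g,N)$ there is a $c\in W$ with
\begin{equation}\label{eqgauge}
f(xg)\in c\,f(x)\,\iota^{\theta(x)}N\qquad\text{for all }x\in H.
\end{equation}
\end{lem}

\begin{proof}
The links $(1,N)$ and $(g,E)$ impose no condition. By \eqref{f1} and Lemma \ref{invol}, for $g\in H^t$ we have
\begin{equation}\label{shift}
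f_1(xg)(t)+f_1(x)(t)=\begin{cases}D(t)&\text{if $g$ has the component $h_t$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This gives \eqref{eqgauge} for the links $(g,N_t)$. We shall choose $f_2$ with $f_2(x\tau')=f_2(x)$. Then $f(x\tau')=f(x)$, which takes care of $(\tau',N_0)$.

For an edge $j=st$ put $c_j=D(s)+D(t)$. By \eqref{shift},
\[ \partial f_1(xg_j)(j)=\partial f_1(x)(j)+c_j . \]
For $F:H\to Z$ write $\Delta_jF(x)=F(xg_j)(j)+F(x)(j)$. In view of \eqref{quat}, condition \eqref{eqgauge} holds for $(g_j,N_j)$ as soon as $\Delta_jf_2$ differs by a constant from
\[ \psi_j=P_0+c_j\,\overline{\partial f_1(\cdot)(j)}=P_0+\sum_{r\in T}c_j\overline{D(r)}\,\partial u_r(j)\,P_r . \]
The colouring is proper, so $c_j\overline{D(s)}+c_j\overline{D(t)}=c_j\overline{c_j}=1$. Using \eqref{f3} we obtain
\begin{equation}\label{psi}
\psi_j=\sum_{r\in j}c_j\overline{D(r)}\,(P_0+P_r)+\sum_{r\notin j}c_j\overline{D(r)}\,\partial u_r(j)\,P_r .
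\end{equation}

Call a family $(\phi_j)_{j\in J}$ of functions $H\to\F_4$ \emph{attainable} if there is an $F:H\to Z$ with $F(x\tau')=F(x)$ such that every $\Delta_jF+\phi_j$ is constant. The attainable families form an $\F_4$-space. Let $\langle\phi\rangle_j$ be the family with $\phi$ in position $j$ and $0$ elsewhere. By \eqref{psi}, the two claims below show that $(\psi_j)$ is attainable, which proves the lemma.

\emph{Claim 1. If $r\notin j$ and $\partial u_r(j)=1$, then $\langle P_r\rangle_j$ is attainable.}
Let $s$ be an end of $j$. Take $\kappa\in K$ which is $1$ at $j$ and $0$ at all other edges containing $r$ or $s$, and put
\[ F(x)=P_r(x)P_s(x)\,\partial u_r\,\partial u_s\,\kappa . \]
Then $\Delta_jF=P_r$ by \eqref{f2} and \eqref{f3}. Suppose that $\partial u_r\,\partial u_s\,\kappa$ is nonzero at an edge $j'\ne j$. Then $j'$ contains neither $r$ nor $s$, and by \eqref{f2} both $P_r$ and $P_s$ are invariant under $g_{j'}$. Hence $\Delta_{j'}F=0$ for all $j'\ne j$.

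\emph{Claim 2. If $r\in j$, then $\langle P_0+P_r\rangle_j$ is attainable.}
Take $\kappa\in K$ which is $1$ at $j$ and $0$ at all other edges containing $r$, and put
\[ F(x)=P_0(x)P_r(x)\,\partial u_r\,\partial u_r\,\kappa . \]
Then $\Delta_jF=(P_0+1)(P_r+1)+P_0P_r=P_0+P_r+1$. If $j'\ne j$ and $\Delta_{j'}F\ne0$, then $r\notin j'$ and $\partial u_r(j')=1$, and \eqref{f2} gives $\Delta_{j'}F=P_r$. These unwanted terms can be removed by Claim 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Choose a section $\sigma:H_0\to SL_2(5)$ with
\[ \sigma(x\tau)=\sigma(x)\,\tilde\tau\,\iota^{P_0(x)} . \]
The two conditions imposed on a pair $\{x,x\tau\}$ agree, because $\tilde\tau^2=\iota$ and $P_0(x)+P_0(x\tau)=1$. Extend $\sigma$ to a section $H\to\tilde H$ by the identity on the other factors. For every link $(g,N)$ there is a lift $\tilde g\in\tilde H$ of $g$ such that
\begin{equation}\label{section}
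\sigma(x)^{-1}\sigma(xg)\in\tilde g\,\iota^{\theta(x)}N\qquad\text{for all }x\in H.
\end{equation}
For $(g_j,N_j)$ this is the choice of $\sigma$, for $g=1$ it is trivial, and every other link has $\iota\in N$.

Identify $G_2$ with $\Omega$ by the bijection
\[ \sigma(x)w\longmapsto(x,wf(x))\qquad(x\in H,\ w\in W). \]
Let $(g,N)$ be a link. The elements $\gamma=\sigma(x)w$ and $\gamma'=\sigma(xg)w'$ are in its relation if and only if $wf(x)N=w'f(xg)N$. By \eqref{eqgauge} this means $\iota^{\theta(x)}w^{-1}w'\in c^{-1}N$, and by \eqref{section} this is the same as
\[ \gamma^{-1}\gamma'\in\tilde g\,c^{-1}N . \]
The last condition is invariant under left multiplication, so $G_2$ acts regularly on $X$. Letting $G_1$ act trivially, we obtain $\rho_D$. By \eqref{shift}, the maps $\rho_D(h_t)$ and $\rho_D(h_t\iota)$ take the fibre over $1$ to the fibre over $h_t$ and add $D(t)$ to the coordinate $v(t)$.

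Suppose that $\rho_D$ and $\rho_{D'}$ are equivalent. Then $\varphi\rho_D(G)\varphi^{-1}=\rho_{D'}(G)$ for some $\varphi\in Aut(X)$. After multiplying $\varphi$ by an element of $\rho_D(G)$, we may assume that $\varphi(x,w)=(x,b_xw)$. The last term of the derived series of $G_2$ is $\tilde H$, so $\varphi$ conjugates $\rho_D(\tilde H)$ to $\rho_{D'}(\tilde H)$. Consequently it conjugates $\rho_D(h_t)$ to $\rho_{D'}(h_t)$ or to $\rho_{D'}(h_t\iota)$. Since $(h_t,N_t)$ is a link, $b_1$ and $b_{h_t}$ induce the same affine map on the coordinate $v(t)$. Therefore $D'(t)=\lambda D(t)$ for every $t$, where $\lambda$ is the ratio of $b_1$.
\end{proof}

If $\Phi$ is $4$-colourable, it has at least $12\cdot4^L$ proper colourings. Proposition \ref{pr1} and Lemma \ref{graph} now give Theorem \ref{main}(a).

\section{Main result when $\Phi$ is not $4$-colourable}\label{no}

By Lemma \ref{graph}, Theorem \ref{main}(b) follows from the next statement.

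\begin{prop}\label{pr2}
If $\Phi$ is not $4$-colourable, then every transitive action $\rho$ of $G$ on $X$ is equivalent to $\rho_0$.
\end{prop}

The proof takes three steps, during which we replace $\rho$ by equivalent actions.

\subsection{Step 1}

We first normalize the action on the set of fibres. By Lemma \ref{aut}\ref{autb} it is given by a homomorphism $G\to H$, which is surjective because $\rho$ is transitive. The group $H$ is a product of nonabelian simple groups, so the solvable normal subgroup $G_1\times W$ lies in the kernel. Thus the homomorphism is $\gamma\mapsto[\gamma]$ followed by an automorphism of $H$.

Every automorphism of $H$ preserves $H_0$ and $H_1\times\dots\times H_8$. Every automorphism of $H_0\cong PSL_2(5)$ is induced by conjugation in $GL_2(5)$. Hence every automorphism of $H$ lifts to an automorphism of $\tilde H$ fixing $\iota$, and this extends to $G$ by the identity on $G_1\times W$. We may therefore assume that $\rho(\gamma)$ maps the fibre over $x$ to the fibre over $[\gamma]x$.

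For $\gamma\in G$ define $b_\gamma\in B$ by
\[ \rho(\gamma)(1,w)=([\gamma],b_\gamma w). \]
The subgroup $G_1\times W$ is the stabilizer of the fibre over $1$. On this subgroup, $\gamma\mapsto b_\gamma$ is a transitive action on $E$.

The automorphism $\rho(\gamma)$ maps the fibre over $1$ by $b_\gamma$, and the fibre over $[\delta]$ by $b_{\gamma\delta}b_\delta^{-1}$. Lemma \ref{aut}\ref{autb} gives, for all $\gamma,\delta\in G$,
\begin{equation}\label{hom}
b_{\gamma\delta}\equiv_Nb_\gamma b_\delta\qquad\text{whenever $([\delta],N)$ is a link.}
\end{equation}

\subsection{Step 2}

\begin{lem}\label{colour}
If $b_\omega$ has ratio $1$, then $\Phi$ is $4$-colourable.
\end{lem}

\begin{proof}
The elements of ratio $1$ form a $2$-group, so $b_\omega=1$. The conjugates of $\omega$ generate $G_1$, so $G_1$ acts trivially on $E$. Hence $W$ acts transitively on $E$. Since $|W|=|E|$, this action is regular. In particular $b_\iota\ne1$.

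Let $t\in T$. The preimage of $H^t$ in $\tilde H$ is the direct product of $\langle h_t\rangle$ and a perfect group. By \eqref{hom} and Lemma \ref{aut}\ref{auta}, the maps $b_\gamma$ define an action of this preimage on $E/N_t=\F_4$ by affine maps. The affine group of $\F_4$ is solvable, so the perfect factor acts trivially. The involution $h_t$ acts as a translation, say by $D(t)$. We claim that $D$ is a proper colouring.

The element $\tilde\tau'$ lies in the perfect factor for every $t$, so $b_{\tilde\tau'}$ preserves all coordinates $v(t)$. It therefore has the form $(v,z)\mapsto(v,z+F(v))$, and its square is $1$. Applying \eqref{hom} to the link $(\tau',N_0)$ and using \eqref{squares}, we get $b_\iota\equiv_{N_0}1$.

Suppose that $D(s)=D(t)$ for an edge $j=st$. The map $b_{\tilde g_j}$ adds $D(s)$ to $v(s)$ and $D(t)$ to $v(t)$. So it has ratio $1$ and preserves $\partial v(j)$. On $E/N_j$ it has the form $(\xi,\zeta)\mapsto(\xi,\zeta+\phi(\xi))$, and the square of this map is trivial. Applying \eqref{hom} to the link $(g_j,N_j)$ and using \eqref{squares}, we get $b_\iota\equiv_{N_j}1$. Since $N_0\cap N_j=0$, it follows that $b_\iota=1$, a contradiction.
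\end{proof}

As $\Phi$ is not $4$-colourable, the ratio of $b_\omega$ is $\omega$ or $\omega^2$.

\subsection{Step 3}

Conjugation by the map $w\mapsto\bar w$ is an automorphism of $G_1$ which inverts $\omega$. So we may assume that the ratio of $b_\omega$ is $\omega$. Both $\langle b_\omega\rangle$ and $\langle\omega\rangle$ are Sylow $3$-subgroups of $B$, and conjugation in $B$ preserves ratios. For every $b\in B$ the map $(x,w)\mapsto(x,bw)$ is an automorphism of $X$. Conjugating $\rho$ by such a map, we may assume that $b_\omega=\omega$.

The only fixed point of $\omega$ on $E$ is $0$, and $W$ commutes with $\omega$, so $W$ fixes $0$. Being normal in the transitive group $G_1\times W$, the group $W$ acts trivially on $E$. Hence $G_1$ acts transitively on $E$. So does its translation subgroup, because $\omega$ fixes $0$.

\begin{lem}\label{transl}
For $e\in E$ let $\beta_e=b_\gamma$, where $\gamma\in G_1$ is the translation by $e$. Then $\beta_e$ is a translation of $E$.
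\end{lem}

\begin{proof}
We have $\beta_{e+e'}=\beta_e\beta_{e'}$ and $\beta_{\omega e}=\omega\beta_e\omega^{-1}$. Put $y=\beta_e(0)$. Then $\beta_{\lambda e}(0)=\lambda y$ for all $\lambda\in\F_4$, and so
\begin{equation}\label{line}
\beta_e(\lambda y)=\beta_{(1+\lambda)e}(0)=\lambda y+y .
\end{equation}
Since $\beta_e^2=1$, its ratio is $1$. Write $\beta_e(v,z)=(v+v_e,z+F_e(v))$.

Fix an edge $j$. On $E/N_j$ the map $\beta_e$ has the form
\[ (\xi,\zeta)\mapsto(\xi+\xi_e,\ \zeta+\phi_e(\xi)). \]
If $\xi_e\ne0$, the first coordinates of the images of the points $\lambda y$ run through $\F_4$, so \eqref{line} shows that $\phi_e$ is constant. The map $e\mapsto\xi_e$ is additive, and it is nonzero by transitivity. Hence the elements $e$ with $\xi_e\ne0$ generate the additive group $E$, and every $\beta_e$ induces a translation of $E/N_j$.

Thus $F_e(v)(j)$ does not depend on $v$. This holds for every $j$, and $Z\le\F_4^J$, so $F_e$ is constant.
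\end{proof}

By Lemma \ref{transl} and transitivity, $\gamma\mapsto b_\gamma$ maps $G_1$ onto $G_1$. Composing $\rho$ with the inverse of this automorphism of $G_1$, we may assume that
\[ b_\gamma=\gamma\ \ (\gamma\in G_1),\qquad b_\gamma=1\ \ (\gamma\in W). \]
In particular $b_\iota=1$. So for $\tilde x\in\tilde H$ the map $b_{\tilde x}$ depends only on $x=[\tilde x]$, and we denote it by $b_x$.

Let $(g,N)$ be a link, let $\tilde g\in\tilde H$ be a lift of $g$, and let $\gamma\in G_1$. Since $(1,N)$ is also a link, \eqref{hom} gives
\[ \gamma b_g\equiv_Nb_{\gamma\tilde g}=b_{\tilde g\gamma}\equiv_Nb_g\gamma . \]
A permutation of $E/N$ which commutes with all translations is a translation. If it also commutes with $\omega$, it is the identity. Therefore $b_g\equiv_N1$, and \eqref{hom} gives $b_{xg}\equiv_Nb_x$ for all $x\in H$. By Lemma \ref{aut}\ref{autb}, the map
\[ \varphi(x,w)=(x,b_xw) \]
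is an automorphism of $X$.

Finally, let $\tilde x,\tilde y\in\tilde H$ be lifts of $x,y\in H$, and let $\gamma\in G_1\times W$. Since $\gamma$ commutes with $\tilde H$,
\begin{align*}
\rho(\tilde y\gamma)\varphi(x,w)&=\rho(\tilde y\gamma\tilde x)(1,w)=\rho(\tilde y\tilde x)(1,b_\gamma w)\\
&=\varphi(yx,b_\gamma w)=\varphi\rho_0(\tilde y\gamma)(x,w).
\end{align*}
So $\varphi$ conjugates $\rho_0$ to $\rho$. This proves Proposition \ref{pr2} and completes the proof of Theorem \ref{main}. \qed

\section{Consequences}\label{cons}

Let $n$ be the number of vertices of the graph $\Gamma$ in Theorem \ref{main}, where we may take $C\ge1$. Then $\log\log n\le C\sqrt{\log L\log\log L}$. The function $y^2/\log y$ is increasing for $y\ge2$, so for large $L$
\begin{equation}\label{size}
\log n\le L^{o(1)},\qquad\Theta(n)\le2C^2\log L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{hard}]
Leven and Galil \cite{LG} proved that it is NP-complete to decide whether the edges of a $4$-regular graph can be properly coloured with $4$ colours. Passing to line graphs, we see that $4$-colourability of graphs of maximum degree at most $6$ is NP-complete.

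By Theorem \ref{main}, in time $\exp(L^{o(1)})$ we can construct a graph $\Gamma$ which is a CI-graph if and only if $\Phi$ is not $4$-colourable. By \eqref{size}, every quasipolynomial in $n$ is at most $\exp(L^{o(1)})$. Bounds of this form are preserved by polynomial reductions, which proves (a) and (b).

An algorithm as in (c) would decide the $4$-colourability of $\Phi$ in time $\exp(L^{2C^2\varepsilon+o(1)})$. A $3$-SAT formula in $M$ variables reduces to a graph with $L\le M^{O(1)}$. For sufficiently small $\varepsilon$ we could then solve $3$-SAT in time $2^{o(M)}$, contrary to the Exponential Time Hypothesis.
\end{proof}

Since $4^L$ exceeds every fixed quasipolynomial in $n$ for large $L$, the conclusion of (a) already follows if $\nu(\Gamma)$ can be approximated within a quasipolynomial factor in quasipolynomial time.

\begin{proof}[Proof of Theorem \ref{many}]
Apply Theorem \ref{main} to the edgeless graph on $L$ vertices. Then $4^L\le\nu(\Gamma)\le2^n$, so $n$ tends to infinity with $L$. By \eqref{size},
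\[ \nu(\Gamma)\ge\exp\exp(\log L)\ge\exp\exp\left(\Theta(n)/(2C^2)\right).\qedhere \]
\end{proof}

We end by showing that the connection with \cite{DG} is not an accident of the proof. In a two-server private information retrieval scheme, two servers hold the same string of $M$ bits. A user learns a chosen bit by sending one query to each server, and the distribution of each single query is independent of the chosen position.

\begin{prop}\label{pir}
Let $\Gamma$ be a Cayley graph of a group $G$ of order $n$. If $\nu(\Gamma)\ge(n+1)^M$, then there is such a scheme for $M$ bits in which $4\lceil\log_2n\rceil$ bits are communicated.
\end{prop}

\begin{proof}
More than $\sum_{i<M}\binom ni$ sets $S'$ satisfy $Cay(G,S')\cong\Gamma$. By the Sauer--Shelah lemma, they shatter some set $\{x_1,\dots,x_M\}\subseteq G$. For a given string the servers agree on such an $S'$ which contains $x_i$ exactly when the $i$-th bit is $1$, and on an isomorphism $\varphi:Cay(G,S')\to\Gamma$. The user picks $x\in G$ uniformly at random, asks one server for $\varphi(x)$ and the other for $\varphi(xx_i)$, and checks whether the answers are adjacent in $\Gamma$.
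\end{proof}

Thus a lower bound $\exp(n^\varepsilon)$ in Theorem \ref{many} would give schemes with communication $O(\log M)$ for infinitely many $M$. Theorem \ref{many} corresponds to the communication $\exp(O(\sqrt{\log M\log\log M}))$ of \cite{DG}. A scheme with communication $\exp(O((\log\log M)^2))$ has just been announced in \cite{PSM}, and we do not know whether it can be realized by Cayley graphs. We also do not know whether Theorems \ref{hard} and \ref{many} hold for solvable groups.

\end{document}
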